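# Proof of Separate Electron and Charge Wavevectors in the Two-Dimensional $t$-$J$ Model at High Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously, at every density and all sufficiently high temperatures, the complex wavevectors that govern the decay of the equal time correlations of the square lattice $t$-$J$ model along a lattice axis. For $J=0$ the leading poles of the density correlation function $N({\bf q})$ are asymptotically those of spinless fermions, whatever the spin polarization. The momentum distribution $n_{\bf k}$ has a different wavevector, and the unpolarized spin correlation function $S({\bf q})$ follows $n_{\bf k}$. The spinless fermion pole survives at small $J$, and up to $J/t=0.5$ at densities $0.20$ and $0.75$. Hard core bosons have a different leading singularity. The two wavevectors previously inferred from extrapolated series are thus a property of the model to all orders in this regime.

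---

The possibility that spin and charge separate in two dimensions (2D) has been debated since Anderson proposed it for the copper oxides [1]. In one dimension (1D) the separation is visible in equal time correlation functions (ETCF). At infinite repulsion the charges move as spinless fermions (SF), so the density correlations oscillate at $2k_F^{SF}$ while the spin correlations oscillate at $2k_F$ [2].

Putikka, Glenister, Singh and Tsunetsugu [3] reported the same pattern in the 2D $t$-$J$ model from Padé extrapolations of eighth and tenth order series. Chen *et al.* [4] reproduced the low density data with Fermi liquid approximations. They, and Gros and Valentí [5], stressed that such data do not determine the correlations at large distance. Twelfth order series later placed the short distance density correlations between those of SF and hard core bosons (HCB), closer to the latter [6].

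Here we find the large distance behavior without truncation or extrapolation. The result holds above a threshold temperature, which we do not estimate, and makes no claim about the ground state. To our knowledge it is the first proof that the density correlations of the isotropic 2D model carry the SF wavevector.

We use the Hamiltonian of Ref. [3],

$$
H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j ,\tag{1}
$$

with $t>0$ and double occupancy excluded. The ETCF $n_{{\bf k}\sigma}$, $S({\bf q})$ and $N({\bf q})$ are the Fourier transforms of $\langle c^\dagger_{0\sigma}c_{{\bf r}\sigma}\rangle$, $\langle S^z_0;S^z_{\bf r}\rangle$ and $\langle n_0;n_{\bf r}\rangle$. A semicolon denotes a connected average. Averages are grand canonical, at $T=1/\beta$ and densities $n_\uparrow,n_\downarrow>0$ with $n=n_\uparrow+n_\downarrow<1$. Whenever $J\ne0$ we take $n_\uparrow=n_\downarrow$.

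Free fermions show what a characteristic wavevector means at $T>0$. The Fermi surface moves to the complex locus $\epsilon_{\bf k}=\mu\pm i\pi T$. Fix a real $k_y$ and let the fugacity be $e^{-L}$. Up to $O(\beta t)$, the lowest poles of $n_{\bf k}$ in the upper half $k_x$ plane are $\kappa$ and $-\bar\kappa$, where $e^{i\kappa}=\beta t/(L-i\pi)$. Here ${\rm Re}\,\kappa$ is the wavevector of the oscillations and ${\rm Im}\,\kappa$ is the inverse correlation length. By Wick's theorem $N$ and $S$ are singular at the pairwise sums

$$
{\cal P}(\kappa)=\{2\kappa,\;-2\bar\kappa,\;\kappa-\bar\kappa\}.
$$

The first two points are the thermal form of the Kohn anomaly. The tight-binding (TB) wavevector $\kappa^{TB}$ has $L=\ln[(2-n)/n]$. From now on $L$ denotes the SF value, and we define

$$
e^{i\kappa^{SF}}=\frac{\beta t}{L-i\pi},\quad L=\ln\frac{1-n}{n};\qquad
e^{i\kappa_\sigma}=\frac{\beta t\,(1-n+n_\sigma)}{L_\sigma-i\pi},\quad L_\sigma=\ln\frac{1-n}{n_\sigma}.\tag{2}
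$$

We say that the *leading singularities* of an ETCF lie at given points, of common imaginary part $h$, if it continues analytically to $0\le{\rm Im}\,q_x\le h+\delta$ outside discs of radius $C\beta t$ about those points (mod $2\pi$). The constants $C,\delta>0$ do not depend on $\beta$.

**Theorem.** *Fix $J/t$, the densities and a real transverse momentum $q_y$. The following hold at all sufficiently high temperatures.*

*(a) The leading singularities of $n_{{\bf k}\sigma}$ lie at $\kappa_\sigma$ and $-\bar\kappa_\sigma$. Each disc contains a pole.*

*(b) For $J=0$ and any polarization, the leading singularities of $N$ lie at ${\cal P}(\kappa^{SF})$. Each disc contains a pole. Moreover ${\rm Re}\,\kappa^{SF}>{\rm Re}\,\kappa_\sigma$ and ${\rm Im}\,\kappa^{SF}<{\rm Im}\,\kappa_\sigma$, by amounts independent of $\beta$.*

*(c) Let $n_\uparrow=n_\downarrow$. For $J=0$ the leading singularities of $S$ lie at ${\cal P}(\kappa_\sigma)$. If $n\ne2/3$ and $q_y\ne\pi$, then $S$ is singular in the discs about $2\kappa_\sigma$ and $-2\bar\kappa_\sigma$. For $J\ne0$ its leading singularity is a pole at $e^{iq_x}=-\beta Jn/4$.*

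*(d) For $|J|/t$ below a threshold depending on $n$, part (b) holds with discs of radius $C(\beta t+J^2/t^2)$. For $|J|/t\le0.5$ and $n=0.20$ (or $0.75$), the singularities of $N$ nearest the real axis lie within $0.05$ (or $0.16$) of ${\cal P}(\kappa^{SF})$. There is a pole within that distance of $2\kappa^{SF}$.*

*(e) For HCB with $n\ne1/2$ and $q_y\neq\pi$, $N$ is singular within $O(\beta t)$ of the purely imaginary point $e^{iq_x}=[\beta t\tanh(L/2)/L]^2$. This is closer to the real axis than ${\cal P}(\kappa^{SF})$.*

The table evaluates Eq. (2) at the two unpolarized densities studied in Ref. [3]. The bounds in (d) are smaller than the distances between the electron and SF values.

| $n$ | $2{\rm Re}\,\kappa^{TB}$ | $2{\rm Re}\,\kappa_\sigma$ | $2{\rm Re}\,\kappa^{SF}$ | $2{\rm Im}(\kappa_\sigma-\kappa^{SF})$ |
|---|---|---|---|---|
| 0.20 | 1.92 | 1.97 | 2.31 | 0.40 |
| 0.75 | 2.82 | 3.40 | 3.81 | 0.84 |

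The proof resums the series by decoupling columns of the lattice, a method that comes from field theory and classical spin systems [7]. Set $t=1$, and give each bond $b$ its own complex inverse temperature $\beta_b$. Imaginary time runs over a circle of length one. All averages are time ordered, and fermion operators are extended antiperiodically.

At $\beta=0$ the sites are independent. With fugacities $z_\sigma$, a site is empty with probability $1-\nu$ and has spin $\sigma$ with probability $\nu_\sigma=(1-\nu)z_\sigma$.

**Lemma 1.** *There is $b_0>0$ such that, if all $|\beta_b|\le b_0$, the connected functions of at most four single-site operators are analytic in the $\beta_b$ and have infinite volume limits. They are bounded by $Ce^{-d}$, where $d$ is the diameter of the set of sites. The bounds are uniform in the times and locally uniform in $z_\sigma$ and $J$.*

*Proof.* Insert factors $1+\theta_iO_i(\tau_i)$ in the partition function, with $\theta_i$ nilpotent and of the same parity as $O_i$. Expand in the bond terms $h_b$ and group the bonds and sources into connected polymers $X$. All factors are even, so the $\beta=0$ trace factorizes over polymers.

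Give each $\theta_i$ a small norm $\varepsilon$. By Hölder's inequality, a set of bonds with $p$ sources has weight at most $(C\varepsilon)^p\prod_b(e^{|\beta_b|\|h_b\|}-1)$. For small $b_0$ and $\varepsilon$ the polymer weights therefore obey $\sum_{X\ni x}|w(X)|e^{2|X|}\le1$.

We use the following theorem [8]. If $\sum_{X\ni x}|w(X)|e^{|X|}\le1$ for every site $x$, then $\ln Z$ is an absolutely convergent sum over clusters of polymers, and the clusters containing a given site contribute at most $1$. This is a bound on absolute values, so it covers our commuting, algebra-valued weights. Apply it to $|w(X)|e^{|X|}$. A cluster contributing to $\theta_1\cdots\theta_p$ contains all $p$ sites, which gives the decay. Absolute convergence gives analyticity and the limit. ∎

In particular $n_\sigma=\nu_\sigma+O(\beta)$. Fixing the densities changes the fugacities analytically by $O(\beta)$, so in limiting kernels we may put $\nu_\sigma=n_\sigma$.

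Now place $O$ at $(0,0)$ and $O'$ at $(r,y)$, both at time zero, and let $C(r)=\sum_ye^{iq_yy}\langle O;O'\rangle$. There are two cases, labeled by an integer $m$:

- $m=1$: $(O,O')=(c^\dagger_\sigma,c_\sigma)$, or $(S^z,S^z)$ with $J\ne0$.
- $m=2$: $(O,O')=(n,n)$, or $(S^+,S^-)$ with $J=0$.

Define

$$
F(\zeta)=\sum_{r\ge1}C(r)\,(\zeta/\beta^m)^r .
$$

By reflection symmetry, the singularities of an ETCF in the upper half plane are those of $F$ at $\zeta=\beta^me^{-iq_x}$.

The bonds across the cut between columns $x$ and $x+1$ contribute $s_x\int d\alpha\,A_\alpha B_\alpha$ to the exponent, where $s_x$ is their common inverse temperature. The *line* $\alpha$ specifies a row, a time and an operator type. $A_\alpha$ acts on the left site and $B_\alpha$ on the right. Write the term of order $s_x^m$ in the exponential as $s_x^mW$, with $W=\int d\xi\,{\cal A}_\xi{\cal B}_\xi$. Here $\xi$ is a line for $m=1$ and a pair of lines for $m=2$.

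**Lemma 2.** *On any fixed disc in $\zeta$, for small $\beta$,*

$$
F(\zeta)=D+\zeta\,P\,(1-\zeta M)^{-1}R .\tag{3}
$$

*The scalar $D$, the vectors $P,R$ and the bounded operator $M$ are analytic in $\zeta$ and $\beta$. They act on square integrable functions of the times, the types and, for $m=2$, the row separation. Up to $O(\beta)$ in norm, $D$ vanishes and $P,M,R$ equal the $\beta=0$ single column averages*

$$
P^0=\langle O;{\cal A}_\xi\rangle,\qquad M^0=\langle{\cal B}_\xi;{\cal A}_{\xi'}\rangle,\qquad R^0=\langle{\cal B}_\xi;O'\rangle ,
$$

*Fourier transformed in the overall row.*

*Proof.* Work first in a finite box. For $0\le x<r$, the connected function vanishes at $s_x=0$. For $m=2$, the terms of first order in $s_x$ vanish as well, already in the partition function with sources. Indeed, the left half would contain one line operator, which carries charge or spin one. Its other operators are neutral, and are spin singlets if $J\ne0$.

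The expansion in each $s_x$ thus starts at order $m$. Split it into the term of order $m$ (a *minimal* cut) and the remainder (an *excess* cut).

Suppose $k\ge1$ cuts are minimal. Setting their parameters to zero leaves $k+1$ independent slabs. We claim that the coefficient of $\prod s_x^m$ over these cuts is the chain of slab averages

$$
\int\langle O;{\cal A}_{\xi_1}\rangle\langle{\cal B}_{\xi_1};{\cal A}_{\xi_2}\rangle\cdots\langle{\cal B}_{\xi_k};O'\rangle\,d\xi_1\cdots d\xi_k.\tag{4}
$$

For $m=1$, the numerator of $\langle OO'\rangle$ vanishes by symmetry unless every cut carries a line. Its lowest term factorizes as (4), and the denominator contributes only at order zero.

For $m=2$, put $W_0=O$ and $W_{k+1}=O'$, and let $W_1,\dots,W_k$ belong to the minimal cuts. Since first order terms are absent, the required coefficient of $\ln Z$ is the joint cumulant of $W_0,\dots,W_{k+1}$. In a moment $\langle\prod_{i\in I}W_i\rangle$, write $\langle{\cal BA}\rangle=\langle{\cal B};{\cal A}\rangle+\langle{\cal B}\rangle\langle{\cal A}\rangle$ in every slab. The moment becomes a sum, over partitions of $I$ into runs of consecutive integers, of products of chain weights. By uniqueness in the moment-cumulant formula, these chain weights are the cumulants. This proves (4).

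Single line operators have zero mean. Each factor in (4) is therefore a connected function of at most four operators, plus possibly two products of two-point functions. Lemma 1 and the Schur test bound its norm uniformly for $|s_x|\le b_0$. They also justify the infinite volume limit and the Fourier transform.

Each factor depends only on the cuts inside its own slab. If $\ell$ of these are excess cuts, Cauchy's estimate at $s_x=\beta\le b_0/2$ bounds the factor by $C[2(\beta/b_0)^{m+1}]^\ell$. Multiply by $(\zeta/\beta^m)^\ell$ and sum over $\ell$ to define $P$, $M$ and $R$. The terms with $\ell\ge1$ sum to $O(\beta)$, and the $\ell=0$ term is within $O(\beta)$ of its value at $\beta=0$. The terms with no minimal cut give $D=O(\beta)$ in the same way. Summing over $k$ gives (3) for small $\zeta$, and (3) then provides the continuation. ∎

We may restrict $M$ to the symmetry sector of $P$ and $R$. A spectral point $\Lambda$ of $M^0$ corresponds to $e^{iq_x}=\beta^m\Lambda$. Let $F^0$ be Eq. (3) at $\beta=0$. We use three consequences of the lemma.

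1. On compact sets where $1/\zeta$ avoids the spectrum of $M^0$, $F$ is analytic for small $\beta$ and tends uniformly to $F^0$. This follows from the Neumann series.
2. If $\Lambda$ is isolated and $\|(\lambda-M^0)^{-1}\|\le C/|\lambda-\Lambda|$ near it, only a disc of radius $O(\beta)$ about $1/\Lambda$ need be removed. $F$ is singular in this disc if its integral around a small fixed circle is nonzero.
3. If $\Lambda$ has finite multiplicity, $F$ is meromorphic near $1/\Lambda$, by the analytic Fredholm theorem.

We begin with $n_{\bf k}$. The kernel $M^0$ is $g_\sigma(\tau'-\tau)$, where

$$
g_\sigma(\tau)=\langle c_\sigma(\tau)c_\sigma^\dagger(0)\rangle_{\beta=0}=(1-\nu)z_\sigma^{\tau},\qquad0<\tau<1 .
$$

This convolution is a normal operator, with eigenvalues

$$
\lambda_{\sigma\omega}=\frac{1-\nu+\nu_\sigma}{L_\sigma-i\omega},\qquad\omega=\pm\pi,\pm3\pi,\dots\tag{5}
$$

One finds $F^0=-\sum_\omega\zeta\lambda_{\sigma\omega}^2/(1-\zeta\lambda_{\sigma\omega})$. The largest eigenvalues have $\omega=\pm\pi$ and nonzero residues, which proves (a).

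For $S^z$ with $J\ne0$, $M^0$ is the constant kernel $-J\nu/4$, and $P^0$ and $R^0$ are nonzero constants. This proves the last statement of (c).

We write $g$ and $\lambda_\omega=1/(L-i\omega)$ for the SF quantities, with fugacity $z_\uparrow+z_\downarrow=e^{-L}$. They are obtained by setting $\nu_\sigma=\nu$. The key inequality is

$$
|\lambda_{\sigma\pi}|<|\lambda_\pi| .\tag{6}
$$

To see it, note that $|\lambda_{\sigma\pi}|^2=(1-\nu)^2(1+e^{-x})^2/(\pi^2+x^2)$ at $x=L_\sigma>L$. The logarithmic derivative in $x$ is

$$
-\frac{2}{1+e^x}-\frac{2x}{\pi^2+x^2}.
$$

This is clearly negative for $x\ge0$. For $x<0$ the first term is below $-1$ and the second is at most $1/\pi$. So (6) holds. Since $\arg(x+i\pi)$ also decreases with $x$, both inequalities in (b) follow.

Next consider $N({\bf q})$ at $J=0$. A neutral pair consists of a hop to the right with spin $\sigma$ at time $a$ and a hop to the left with spin $\tilde\sigma$ at time $b\in(a,a+1)$. Regard $\gamma=(a,b)$ as an arc of the time circle, of length $|\gamma|$. Then

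$$
{\cal A}=c^\dagger_{\tilde\sigma}(b)c_\sigma(a),\qquad{\cal B}=c_{\tilde\sigma}(b)c^\dagger_\sigma(a).
$$

At $\beta=0$ the kernel is $M^0=M_s\oplus M_d$, according as the two lines are in the same row or in different rows. The vectors $P^0$ and $R^0$ lie in the first block. In the second block the lines are independent:

$$
M_d=g_\sigma(a'-a)\,g_{\tilde\sigma}(b-b').
$$

This is a normal operator, with eigenvalues $\lambda_{\sigma\omega}\lambda_{\tilde\sigma\omega'}$.

In the same row, the four operators must alternate between creation and annihilation around the circle. This requires $\gamma'\subset\gamma$ or $\gamma\subset\gamma'$, and both orderings have positive sign. In the density sector, where $\tilde\sigma=\sigma$, taking the trace and subtracting $\langle{\cal B}\rangle\langle{\cal A}\rangle$ gives

$$
M_s=(1-\nu)\,z_\sigma^{|\gamma|}z_{\sigma'}^{-|\gamma'|}\Big[\delta_{\sigma\sigma'}{\bf 1}(\gamma'\subset\gamma)+z_{\sigma'}\big({\bf 1}(\gamma\subset\gamma')-(1-\nu)\big)\Big].\tag{7}
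$$

Remove the prefactors $z_\sigma^{|\gamma|}z_{\sigma'}^{-|\gamma'|}$ by a similarity transformation. The space then splits into two invariant parts.

On functions independent of $\sigma$, the kernel is that of a single species with fugacity $z_\uparrow+z_\downarrow$. It is therefore similar to the free kernel $M^{SF}=g(a'-a)g(b-b')$.

On functions with $\sum_\sigma z_\sigma f_\sigma=0$, the kernel is $(1-\nu){\bf 1}(\gamma'\subset\gamma)$. This is a Volterra operator. The kernel of its $(\ell+1)$th power is at most $1/(\ell!)^2$, so its spectrum is $\{0\}$. Thus

$$
M_s\simeq M^{SF}\oplus(\text{Volterra}).\tag{8}
$$

The vector $R^0=(1-\nu)z_\sigma^{|\gamma|}[{\bf 1}(0\in\gamma)-\nu]$ lies in the first part. There $R^0$ and $P^0$ reduce to their SF forms $g(-a)g(b)$ and $-g(a)g(-b)$. Hence

$$
F^0(\zeta)=-\sum_{\omega,\omega'}\frac{\zeta\,(\lambda_\omega\lambda_{\omega'})^2}{1-\zeta\lambda_\omega\lambda_{\omega'}} .\tag{9}
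$$

The largest eigenvalues are $\Lambda=\lambda_\pi^2$, $\bar\Lambda$ and $|\Lambda|$. They are semisimple and of finite multiplicity, and by (6) they lie outside the spectral radius of $M_d$. Coincident terms in (9) have equal residues and cannot cancel. This proves (b).

For $S({\bf q})$ at $J=0$, take $z_\uparrow=z_\downarrow=z$. In the spin flip sector only one ordering survives:

$$
M_s=(1-\nu)z^{|\gamma|-|\gamma'|}{\bf 1}(\gamma'\subset\gamma),
$$

$$
P^0=(1-\nu)z^{1-|\gamma|}{\bf 1}(0\notin\gamma),\qquad R^0=(1-\nu)z^{|\gamma|}{\bf 1}(0\in\gamma).
$$

Now $M_s$ is purely Volterra, so the nonzero spectrum is that of $M_d$. This locates the leading singularities at ${\cal P}(\kappa_\sigma)$. Since $F^0=0$, showing that they are present requires the order $\beta^2$.

Let $\lambda=\lambda_{\sigma\pi}$ and $\zeta_0=\lambda^{-2}$. For $n\ne2/3$, the eigenvalue $\lambda^2$ of $M_d$ has one eigenfunction $\phi=e^{-i\pi|\gamma|}$ for each row separation, with dual $\tilde\phi=e^{i\pi|\gamma|}$. Eliminate the same-row block from (3) by a Schur complement. Apart from terms analytic near $\zeta_0$, $F$ becomes $\zeta\tilde P(1-\zeta\tilde M)^{-1}\tilde R$, where $\tilde M=M_d+O(\beta)$ and

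$$
\tilde P=P_d+\zeta P_s(1-\zeta M_{ss})^{-1}M_{sd}.
$$

The subscripts denote blocks, and $\tilde R$ is the mirror expression.

Both $\tilde P$ and $\tilde R$ vanish at $\beta=0$. By fermion parity, their first order terms come only from one vertical hop within a column. This hop moves one line to an adjacent row and convolves its time with $g_\sigma$. Calling that operation $\Gamma$, we get

$$
\tilde P=\beta P^0(1-\zeta M_s)^{-1}\Gamma+O(\beta^2),
$$

and likewise for $\tilde R$. On $\phi$ each convolution gives a factor $\lambda$. There are two separations $\pm1$, and either line may hop at either end, for a total factor $2\lambda^2|1+e^{iq_y}|^2$. The integral of $F$ around $\zeta_0$ is therefore a nonzero constant times

$$
\beta^2\cos^2(q_y/2)\,\big[P^0(1-\zeta_0M_s)^{-1}\phi\big]\big[\tilde\phi\,(1-\zeta_0M_s)^{-1}R^0\big]+O(\beta^3).\tag{10}
$$

For $\gamma=(-x_1,x_2)$ containing $0$, we have $M_s^\ell R^0=(1-\nu)^{\ell+1}z^{|\gamma|}(x_1x_2)^\ell/(\ell!)^2$. Put $\alpha=L_\sigma-i\pi$ and $\rho=\sqrt{1-\nu}/(1-\nu/2)$, so that $0<\rho<1$. Summing over $\ell$, the two brackets in (10) are $\mp(1-\nu)$ times

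$$
\int_0^1e^{-\alpha u}\,\frac{\sinh\rho\alpha u}{\rho\alpha}\,du=\frac{1+z(\cosh\rho\alpha+\rho^{-1}\sinh\rho\alpha)}{(1-\rho^2)\alpha^2}.
$$

The numerator has imaginary part $-z\sin(\pi\rho)\,[\sinh\rho L_\sigma+\rho^{-1}\cosh\rho L_\sigma]$, which is never zero. So (10) is nonzero for $q_y\ne\pi$. Complex conjugation handles the second disc, and (c) is proved.

We now restore the exchange in $N({\bf q})$. A minimal cut may also carry two spin lines. In different rows these add a block of norm at most $(J\nu/4)^2$ to $M_d$. In the same row, the spin singlet part of $W$ is

$$
\int E_{\rm left}(\gamma^c)E_{\rm right}(\gamma)\,d\gamma+\eta^2\int Y_{\rm left}Y_{\rm right}\,d\tau_1d\tau_2,\qquad\eta^2=\frac{3J^2}{32}.
$$

Here $\gamma^c$ is the complementary arc, $E(\gamma)=2^{|\gamma|-1}\sum_\sigma c_\sigma(b)c^\dagger_\sigma(a)$ and $Y=\frac43{\bf S}(\tau_1)\cdot{\bf S}(\tau_2)$. The single site traces give

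$$
M_s=\begin{pmatrix}M^{SF}&\eta U\\ \eta\tilde U&\eta^2V\end{pmatrix},\qquad
\begin{aligned}U&=g(|\gamma|)\,[{\bf 1}(\tau_1,\tau_2\in\gamma)-\nu],\\ V&=\nu\,[1-\nu-\tfrac43{\bf 1}(\text{the two chords cross})].\end{aligned}\tag{11}
$$

The kernel $\tilde U$ is the transpose of $U$ with $\gamma\to\gamma^c$. The chords join the two times of each pair.

For $|\lambda|>\eta^2\|V\|$, eliminating the lower block adds to $M^{SF}$ an operator of norm at most

$$
\Sigma=\frac{\eta^2\|U\|^2}{|\lambda|-\eta^2\|V\|}.\tag{12}
$$

Since $M^{SF}$ is normal, any such spectral point $\lambda$ of $M_s$ is within $\Sigma$ of the spectrum of $M^{SF}$. At distances $d\ge2\Sigma$ from that spectrum, and for $\lambda$ bounded away from zero, the resolvent is $O(1/d)$. For small $J$ we have $\Sigma=O(J^2)$, and the contour integrals of $F^0$ remain nonzero by continuity. This proves the first statement of (d).

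For the explicit statement we need the norms. The kernels commute with rotations of the time circle, so we use the Hilbert-Schmidt norm in each frequency sector $\Omega$. The sectors $\pm\Omega$ contribute equally.

The rotation average of ${\bf 1}(\tau_1,\tau_2\in\gamma)$ is $(u-v)_++(u+v-1)_+$, where $u=|\gamma|$ and $v=\tau_2-\tau_1\in(0,1)$. Its integral over $v$ is $u^2$, and the integral of its square is $I(u)=[2u^3+(2u-1)_+^3]/3$. The rotation average of the crossing indicator has mean $1/3$ and mean square $1/6$. Therefore

$$
\|U\|^2\le\max\Big\{\int_0^1g^2\,(I-2\nu u^2+\nu^2)\,du,\ \tfrac12\int_0^1g^2\,(u^2-I)\,du\Big\},
$$

$$
\|V\|^2\le\nu^2\max\big\{(1-\nu)^2-\tfrac89(1-\nu)+\tfrac8{27},\ \tfrac4{27}\big\}.
$$

The integrals are elementary. For $|J|\le1/2$ we have $\eta^2\le3/128$, and at both densities $\|V\|<0.3$. The remaining numbers are below. The radius $\varepsilon_0$ is our choice, and the bound on $\Sigma$ holds for $\lvert\lambda\rvert\ge\lvert\Lambda\rvert-\varepsilon_0$.

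| $\nu$ | $\lvert\Lambda\rvert$ | $\lVert U\rVert^2$ | $\lVert M_d\rVert$ | $\varepsilon_0$ | $\Sigma$ |
|---|---|---|---|---|---|
| 0.20 | 0.0848 | $<0.012$ | $<0.058$ | 0.004 | $<0.0039$ |
| 0.75 | 0.0903 | $<0.036$ | $<0.039$ | 0.013 | $<0.0121$ |

The eigenvalues $\bar\Lambda$ and $|\Lambda|$ are more than $0.11$ from $\Lambda$. All other eigenvalues of $M^{SF}$ have modulus below $0.032$. Hence the spectrum of $M^0$ in $|\lambda|\ge|\Lambda|-\varepsilon_0$ lies in the discs of radius $\varepsilon_0$ about $\Lambda$, $\bar\Lambda$ and $|\Lambda|$. As $\eta$ grows from zero, no eigenvalue crosses the circle about $\Lambda$. That disc therefore contains exactly one eigenvalue, which is simple and has $\Omega=0$.

It remains to show that its residue is nonzero. The map $\gamma\to\gamma^c$ transposes $M_s$ and exchanges $P^0$ with $R^0$, so the left and right overlaps are equal. It suffices to bound one of them.

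In the sector $\Omega=0$, $M^{SF}$ has eigenfunctions $e^{-i\omega u}$ with eigenvalues $\lambda_\omega^2$, and $P^0$ has components

$$
\Big(-\sum_\omega\lambda_\omega^2e^{i\omega u},\ \ \eta\nu(1-\nu)\Big).
$$

Normalize the upper component of the eigenvector to one. The perturbed eigenvalue is at least $0.065$ from every $\lambda_\omega^2$ with $\omega\ne\pi$. So the part of the upper component orthogonal to $e^{-i\pi u}$ has norm at most $\Sigma/0.065<0.2$. The lower component has norm at most $\eta\|U\|/0.07$. Using $\sum_{\omega\ne\pi}|\lambda_\omega|^4<(1.1|\Lambda|)^2$, the modulus of the overlap is at least

$$
|\Lambda|\,(0.97-0.2\times1.1)-\eta^2\nu(1-\nu)\|U\|/0.07>0.05 .
$$

So $F^0$ has a pole in the disc, and the pole persists for small $\beta$. In the $q_x$ plane the radius becomes $-\ln(1-\varepsilon_0/|\Lambda|)$, which is below $0.05$ and $0.16$ at the two densities. This completes (d).

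Reference [3] suggested that the charge carriers are HCB, and Ref. [6] supported this at short distance. Both lemmas apply to HCB without fermion signs. The same-row quantities $M_s$, $P^0$ and $R^0$ are those of SF, since the allowed orderings already had positive sign.

A single line, however, is now periodic in time. Its eigenvalues are $(1-2\nu)/(L-i\omega)$ with $\omega\in2\pi\mathbb Z$. The largest is $f(L)=\tanh(L/2)/L$, and $f(L)>|\lambda_\pi|$ because $\pi^2\sinh^2(L/2)>L^2$.

Equation (10) therefore applies with $\phi=\tilde\phi=1$ and $\zeta_0=s^2$, where $s=1/f(L)$. Each bracket equals

$$
\int_0^1\sum_{\omega}\frac{e^{-i\omega u}}{(L-i\omega)^2-s^2}\,du=\frac{f(L-s)-f(L+s)}{2s},
$$

where the sum runs over odd multiples of $\pi$. The function $f$ is even and strictly decreasing in the modulus of its argument. The brackets are thus nonzero for $L\ne0$, which proves (e) and completes the theorem. ∎

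The comparison with 1D can now be made precise. Equation (8) is a thermal counterpart of the factorization of Ogata and Shiba [2]. Exact thermal correlators of the infinite-$U$ chain are given in Ref. [9], and temperature dependent wavevectors of the $t$-$J$ chain were obtained from transfer matrices in Ref. [10].

The new question in 2D is whether the two lines stay in one row. In the density channel, inequality (6) binds them, and the bound pair propagates like a pair of SF. The density correlation then decays more slowly than the square of the electron Green's function, which Wick's theorem would forbid. In the spin channel at $J=0$ the lines must separate, so $S$ follows the electron. For HCB the separated lines dominate in the density channel too. At large distance the charge therefore behaves as SF rather than HCB.

The authors of Ref. [3] proposed spin polarization as a test of separation. At $J=0$ the model passes it. The poles of $n_{{\bf k}\sigma}$ move with $n_\sigma$, while those of $N$ depend, up to $O(\beta t)$, only on $n$.

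Two features differ from their low temperature picture. First, the electron wavevector $\kappa_\sigma$ is that of the Hubbard-I approximation [11], and its real part is not the TB value. This agrees in spirit with the later series evidence against the Luttinger count [12]. Second, for fixed $J>0$ the leading singularity of $S$ at high temperature is the exchange pole at ${\rm Re}\,q_x=\pi$.

The theorem has definite limits. It does not reach the temperature $T=0.5J$ of Ref. [3], and it concerns decay along the lattice axes, not the diagonal. It gives a sharp separation of correlation lengths and wavevectors, but it does not establish a 2D Luttinger liquid ground state.

In conclusion, we have located the leading singularities of the ETCF of the 2D $t$-$J$ model to all orders at high temperature. At $J=0$ and every density, the density correlations carry the SF wavevector, while the electron and spin correlations carry a different one. The SF pole persists with exchange, including $J/t=0.5$ at the two densities where it was first proposed.
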